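\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}

\begin{document}
\sloppy
\centerline{\large\bf NO Curvatons without Fragmentation}
\vskip 1 truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the non-oscillatory (NO) curvaton, a field with the potential $M^{n+4}/\sigma^n$ that is held back by the particles created at preheating. Its characteristic feature is a density that falls as $a^{-3n/(n+1)}$, more slowly than matter. We derive a sharp lower bound on the growth of short-wavelength perturbations that must accompany such slow dilution. It holds for any potential, mass function, number of scalar fields and time dependence. The bound diverges at the density ratio required by force balance, so the original scenario fragments in a tiny fraction of a Hubble time. We then show that a kinetic term of the modulus type restores the scenario, with the same potential, coupling and dilution law, and saturates the bound. For $n>2$ we control the relativistic linear perturbations of the new trapped phase uniformly in the wavenumber. For $n=4$ and the no-scale normalization they grow as $a^{0.93}$, more slowly than for an ordinary curvaton. After a long trapped phase the curvature perturbation is a quadratic function of the primordial curvaton fluctuation, whatever the decay law of the preheat field.
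\end{abstract}

\newpage
\section{Introduction}

The anisotropy of the cosmic microwave background shows that cosmic structure has grown from an almost Gaussian curvature perturbation $\zeta$, with ${\cal P}_\zeta\simeq2.1\times10^{-9}$, $n_s=0.965\pm0.004$ and $f_{NL}=-0.9\pm5.1$ \cite{Planck}. If the inflaton alone is responsible for $\zeta$, these numbers strongly restrict its potential. The restriction is relaxed when a second light field supplies the seed, as it does for curvatons \cite{curvaton}, inhomogeneous preheating \cite{inhom,trapinf,Byrnes} and fluctuating masses \cite{Vernizzi}.

The NO curvaton of Matsuda \cite{NO,NOtalk} combines the first two ideas. A light field $\sigma$ with $V=M^{n+4}/\sigma^n$ modulates the number density $n_\chi$ of a preheat field, whose mass is $m_\chi=g\sigma$. Later $\sigma$ is assumed to sit where the force from $V$ balances the force from the particles. This ``weak trapping'' gives
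\begin{equation}
\rho_\chi\propto a^{-3+\epsilon_0},\qquad
\epsilon_0=\frac{3}{n+1},\qquad \frac{\rho_\chi}{V}=n .
\label{old}
\end{equation}
The pair overtakes the background, and the decay of $\chi$ reheats the Universe.

Eq.~(\ref{old}) presupposes that the medium stays homogeneous. From work on dark energy it is known that a scalar following such a density-dependent minimum produces a negative squared sound speed \cite{AZK,BFT}. This adiabatic instability can be absent when the scalar is light or its coupling is of gravitational strength \cite{BFT,Corasaniti}. We therefore ask how much growth of inhomogeneity slow dilution necessarily causes, and whether a NO curvaton can achieve the minimum. We call the scenario stable if perturbations grow no faster than in an ordinary matter era.

We will show three things. (1) Slow dilution implies a model-independent lower bound on the growth, and the ratio in Eq.~(\ref{old}) is the pole of this bound. (2) If the kinetic term of $\sigma$ becomes $f^2(\partial\sigma)^2/2\sigma^2$ at large $\sigma$, the dilution law in Eq.~(\ref{old}) holds without the force-balance approximation, and the bound is saturated. For every $n>2$ there is a range of $f$ in which this phase is stable on all scales. (3) The resulting curvature perturbation has a closed form to all orders.

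Several ingredients are borrowed. In a canonical variable our trapped phase is the scaling solution of coupled quintessence \cite{coupled}, whose small-scale growth exponent was found in the Newtonian approximation in Ref.~\cite{ATV}. We establish convergence to it by the standard method of monotone functions \cite{ALU}. The logarithmic relation between $\zeta$ and $n_\chi$ has been used in other preheating models \cite{trapinf,Byrnes}. The work closest to (1) is that of Sapone and Arratia \cite{SA}, who obtain a potential-independent lower bound on the coupling of dark matter to dark energy and note that it does not fix the growth of structure. What we add is the sharp bound on the growth itself, the estimate uniform in the wavenumber, and a stable realization of the NO curvaton.

\section{Stable NO curvatons}

We begin with the model and the production of the preheat field. We set the reduced Planck mass to one. The Lagrangian is
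\begin{equation}
{\cal L}=\frac12(\partial\phi_I)^2+\frac{Z(\sigma)}{2}(\partial\sigma)^2
+\frac12(\partial\chi)^2-\frac{g^2}{2}(\phi_I^2+\sigma^2)\chi^2
-V_I(\phi_I)-\frac{M^{n+4}}{\sigma^n},
\end{equation}
where $\phi_I$ is a chaotic inflaton and $n>0$. The function $Z$ is smooth and positive, with
\begin{equation}
Z=1\quad(\sigma\le\sigma_1),\qquad
Z=\frac{f^2}{\sigma^2}\quad(\sigma\ge\sigma_2),
\label{Z}
\end{equation}
where $\sigma_1<\sigma_2$ are of order $f$. The model of Ref.~\cite{NO} has $Z=1$ everywhere.

During inflation $\sigma$ is light and frozen at $\sigma_*\ll\sigma_1$. When the inflaton first passes the origin, with speed $v$, it creates the number density \cite{KLS}
\begin{equation}
n_\chi=\frac{(gv)^{3/2}}{(2\pi)^3}\,e^{-x},\qquad x=\frac{\pi g\sigma_*^2}{v}.
\label{prod}
\end{equation}
Unlike Ref.~\cite{NO}, we take $x\gg1$. The next passage has a smaller speed $v_2$, and changes $n_\chi$ by a relative amount of order $\exp[-x(v/v_2-1)/2]$, which we neglect. There is then no resonance that could saturate $n_\chi$ and erase its dependence on $\sigma_*$. The particles are born with velocities of order $x^{-1/2}$ and cool afterwards. Once the inflaton amplitude has fallen below $\sigma$, they form a cold gas with conserved number and $\rho_\chi=g\sigma n_\chi$.

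Before solving this model we will find what slow dilution costs in general. Consider cold particles whose mass depends on any number of minimally coupled scalars $\varphi^A$, with any potential and any positive field metric $G_{AB}$. Other components are allowed if they are smooth on small scales and obey the null energy condition. A prime denotes $d/dN$, with $N=\ln a$. With $K$ the scalar kinetic energy, define
\begin{gather}
R=\frac{\rho_\chi}{H^2}=3\Omega_\chi,\qquad p^2=\frac{2K}{H^2},\qquad
h=\frac{H'}{H},\nonumber\\
\epsilon=(\ln m_\chi)',\qquad
\beta^2=G^{AB}\partial_A\ln m_\chi\,\partial_B\ln m_\chi .
\end{gather}
The Cauchy--Schwarz inequality in field space gives $\epsilon^2\le\beta^2p^2$.

Take a mode with $k/a$ much larger than $H$ and the scalar masses. The contrast $\delta=\delta n_\chi/n_\chi$ and the peculiar velocity ${\bf u}$ obey
\begin{equation}
\dot\delta=-\frac{\nabla\cdot{\bf u}}{a},\qquad
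\frac{d}{dt}(am_\chi{\bf u})=-m_\chi\nabla(\Phi+\delta\ln m_\chi).
\end{equation}
The potentials sourced by the particles satisfy $\nabla^2\Phi=a^2\rho_\chi\delta/2$ and $\nabla^2\delta\ln m_\chi=a^2\beta^2\rho_\chi\delta$. We obtain the usual short-wavelength equation \cite{ATV,ABN}, which we write as
\begin{equation}
\Pi\equiv a^2m_\chi\dot\delta,\qquad
\dot\Pi=a^2m_\chi H^2S\,\delta,\qquad
S\equiv R\left(\frac12+\beta^2\right).
\label{short}
\end{equation}

If $\delta$ and $\Pi$ are positive at an initial time, both increase from then on. Eq.~(\ref{short}) gives the identity
\begin{equation}
(\ln\delta)'\,(\ln\Pi)'=S\ \ge\ \frac R2+\frac{R\epsilon^2}{p^2}.
\end{equation}
Let ${\cal G}^2=\ln(\delta_f/\delta_i)\ln(\Pi_f/\Pi_i)$, where $i$ and $f$ label the ends of an interval of length $\Delta N$. At least one of $\delta$ and $\Pi$ is amplified by $e^{\cal G}$ or more. The Cauchy--Schwarz inequality for integrals gives ${\cal G}\ge\int\sqrt S\,dN$. Applying the triangle inequality to the vector $(\sqrt{R/2},\sqrt R\,|\epsilon/p|)$, we find
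\begin{equation}
{\cal G}^2\ge\left(\int\sqrt{\frac R2}\,dN\right)^2
+\left(\int\sqrt{\frac{\rho_\chi}{2K}}\;|d\ln m_\chi|\right)^2 .
\label{bound1}
\end{equation}
No slow variation of the background has been assumed.

The kinetic energy can be eliminated. Suppose that $R\ge R_0>0$ and $\epsilon\ge\epsilon_0>0$ throughout the interval, where for the moment $R_0$ and $\epsilon_0$ are arbitrary. Number conservation gives $(\ln R)'=\epsilon-3-2h$, and the Einstein equations give $-2h\ge p^2+R$. The average over $N$ therefore satisfies
\begin{equation}
\langle p^2\rangle\le P\equiv 3-\epsilon_0-R_0+\frac{\ln(R_f/R_i)}{\Delta N}.
\end{equation}
Since $\epsilon>0$ requires $p\ne0$, we have $P>0$. Jensen's inequality gives $\langle|p|^{-1}\rangle\ge P^{-1/2}$. Inserting this in Eq.~(\ref{bound1}) proves our first result.

\medskip\noindent
{\it (1) In any model of this class, if $3\Omega_\chi\ge R_0$ and $\rho_\chi$ dilutes no faster than $a^{-3+\epsilon_0}$ for $\Delta N$ e-folds, every growing short-wavelength mode obeys}
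\begin{equation}
{\cal G}^2\ \ge\ R_0\left(\frac12+\frac{\epsilon_0^2}{P}\right)(\Delta N)^2 .
\label{bound2}
\end{equation}

In particular, let $R=R_0$ and $\epsilon=\epsilon_0$ be constant. A mode $\delta\propto a^s$ then has $\Pi\propto a^{s+F}$ with $F=2+h+\epsilon_0=(1+3\epsilon_0)/2$, so that
\begin{equation}
s(s+F)\ \ge\ R_0\left(\frac12+\frac{\epsilon_0^2}{3-\epsilon_0-R_0}\right).
\label{bound3}
\end{equation}
When the trapped pair of Eq.~(\ref{old}) dominates, $\Omega_\chi=n/(n+1)$ and hence $R_0=3-\epsilon_0$. This is the pole of Eq.~(\ref{bound3}).

The small kinetic energy that force balance ignores makes the growth finite, but does not rescue the scenario. For $Z=1$ we have $2K=(\epsilon H\sigma)^2$, and Eq.~(\ref{bound1}) gives ${\cal G}\ge\int\sqrt R\,dN/\sigma$. The example of Ref.~\cite{NO} has $n=4$, $M=10^{-16}$ and $\sigma\simeq10^3M$ at decay, so ${\cal G}$ is of order $10^{13}$ in the last e-fold. The velocity dispersion does not help. The scalar mass and the growth rate are both of order $\sqrt{\rho_\chi}/\sigma$, while the particle velocities are of order $n_\chi^{1/3}/m_\chi\sim10^{-8}$. Thus Eq.~(\ref{short}) applies over many decades of $k$. The medium fragments, and the homogeneous solution behind Eq.~(\ref{old}) is not realized.

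Now we return to the trapping of $\sigma$. According to Eq.~(\ref{bound1}), the kinetic energy must remain an appreciable fraction of $\rho_\chi$. If this fraction is constant and $\dot\sigma=\epsilon_0H\sigma$, then $Z\propto\sigma^{-2}$ during domination. This is the reason for the choice (\ref{Z}).\footnote{It is the counterpart of the uniqueness of stationary coupled dark energy \cite{TVA}.}

Let $\varphi=\int\sqrt Z\,d\sigma$, so that $p=\varphi'$ and $\beta=1/(\sigma\sqrt Z)$. We describe the inflaton, or its decay products, as a fluid with density $\rho_b$ and constant equation of state $w$. With $U=V/H^2$ and $B=\rho_b/H^2$, the full homogeneous equations are
\begin{gather}
p'=-(3+h)p+\beta(nU-R),\label{kg}\\
(\ln U)'=-n\beta p-2h,\qquad(\ln R)'=\beta p-3-2h,\label{UR}\\
\tfrac12p^2+U+R+B=3,\qquad -2h=p^2+R+(1+w)B .\label{fried}
\end{gather}
From here on $\epsilon_0=3/(n+1)$, and we assume
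\begin{equation}
f^2<\frac{n(n+1)}{3},\qquad -\frac{\epsilon_0}{3}<w\le1 .
\label{range}
\end{equation}
This range includes matter, radiation and kination. For $\sigma\ge\sigma_2$ we have $\beta=1/f$, and there is a fixed point
\begin{equation}
p_0=\epsilon_0f,\qquad U_0=\epsilon_0+\tfrac12p_0^2,\qquad
R_0=3-\epsilon_0-p_0^2>0,\qquad B=0,
\label{fix}
\end{equation}
with $h=-(3-\epsilon_0)/2$. On it
\begin{equation}
\sigma\propto a^{3/(n+1)},\qquad\rho_\chi\propto a^{-3n/(n+1)},\qquad
\frac{\rho_\chi}{V}=\frac{2n(n+1)-6f^2}{2(n+1)+3f^2}.
\label{new}
\end{equation}
The exponents are those of Eq.~(\ref{old}) for every $f$, and the force-balance ratio is the singular limit $f\to0$. Here $S$ is constant and $\beta^2=\epsilon_0^2/(3-\epsilon_0-R_0)$, so the growing power-law mode gives equality in Eqs.~(\ref{bound2}) and (\ref{bound3}). By varying $n$ and $f$ one reaches every pair with $0<\epsilon_0<3$ and $0<R_0<3-\epsilon_0$. The bounds are therefore sharp.

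To calculate $\zeta$ we need to know that every region reaches this solution. First we show that $H\to0$. Since $H$ decreases and $V\le3H^2$, the field $\sigma$ is bounded away from zero, so $\beta$ lies between two positive constants. Eq.~(\ref{kg}) can be written as
\begin{equation}
3n\beta=p'+(3+h)p+\beta R+n\beta\left(\tfrac12p^2+R+B\right).
\end{equation}
If $H$ had a positive limit, $p^2+R+B$ would be integrable in $N$ by Eq.~(\ref{fried}). Because $|p|\le\sqrt6$ and $0\le3+h\le3$, the long-time average of the right-hand side would vanish, which is impossible. Hence $H\to0$, and $V\le3H^2$ forces $\sigma>\sigma_2$ from some time on.

In that region put $J=1-p_0p/6$ and $J_0=1-p_0^2/6=(U_0+R_0)/3$. As $p_0^2<3$, the function $J$ is bounded away from zero. Using $3+h=U+R/2+(1-w)B/2$, Eqs.~(\ref{kg})--(\ref{fried}) give
\begin{align}
J'&=-(3+h)J+\frac{3+\epsilon_0}{2}\left(1-\frac{p^2}{6}\right)
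-\frac{3w+\epsilon_0}{6}B,\\
\frac{(U_0\ln U+R_0\ln R)'}{3J_0}&=-2h-(3-\epsilon_0)
-\frac{(3+\epsilon_0)p_0(p-p_0)}{6J_0}.
\end{align}
The combination $\Lambda=2\ln J-(U_0\ln U+R_0\ln R)/3J_0$ therefore obeys
\begin{equation}
\Lambda'=-\frac{(3+\epsilon_0)(p-p_0)^2}{6JJ_0}
-\frac{(3w+\epsilon_0)B}{3J}\ \le\ 0 .
\end{equation}
Since $U,R\le3$, the upper bound on $\Lambda$ keeps $U$ and $R$ away from zero, and the orbit stays in a compact set. By LaSalle's invariance principle it approaches an invariant set on which $p=p_0$ and $B=0$. There the constraint and $p'=0$ are two linear equations for $U$ and $R$. They are independent because $p_0^2\neq6$, and their solution is Eq.~(\ref{fix}).

Thus every expanding solution with $n_\chi>0$ converges to Eq.~(\ref{new}). Linearization about the fixed point gives the eigenvalue $-(3w+\epsilon_0)$ and the two roots $\mu_\pm$ of
\begin{equation}
\mu^2+\frac{3+\epsilon_0}{2}\,\mu+\frac{3R_0U_0}{p_0^2}=0 .
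\label{mu}
\end{equation}
All three have negative real parts.

Next we consider the inhomogeneities of the trapped phase. Eq.~(\ref{short}) cannot establish stability, since it omits free scalar waves and modes near the horizon. We therefore use the relativistic equations. In this calculation we drop the subscript $0$ and assume $n>2$, so that $\epsilon<1$. Then $\kappa=k/aH$ grows as $e^{\nu N}$, with $\nu=(1-\epsilon)/2$.

Choose the time slices orthogonal to the flow of the particles. Their acceleration is ${\bf A}=-\beta\nabla\varphi$, so the lapse is $1-\beta q$, where $q=\delta\varphi$. Let $\tau$ be their proper time and $\theta$ their expansion. To first order, number conservation, the Raychaudhuri equation and the field equation read
\begin{gather}
\partial_\tau n_\chi=-\theta n_\chi,\qquad
\partial_\tau\theta=-\tfrac13\theta^2+\nabla\cdot{\bf A}
-\tfrac12\rho_\chi-(\partial_\tau\varphi)^2+V,\nonumber\\
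\partial_\tau^2\varphi+\theta\,\partial_\tau\varphi-\nabla^2\varphi
=\beta(nV-\rho_\chi),
\end{gather}
where $\nabla$ is now the physical gradient. With $y=\delta\theta/H$ and $\varpi=\delta(\partial_\tau\varphi)/H$, they become
\begin{align}
q'&=\varpi-\epsilon q,\qquad\qquad \delta'=-y+3\beta q,\nonumber\\
y'&=-(2+h)y-\tfrac12R\delta-2p\varpi+(\beta\kappa^2-c_1)q,\label{lin}\\
\varpi'&=-(3+h)\varpi-py-\beta R\delta-(\kappa^2+c_2)q,\nonumber
\end{align}
where $c_1=\beta(3h+R/2+nU)$ and $c_2=\epsilon h+\beta^2(n^2U+R)$. This system is closed. The Hamiltonian and momentum constraints determine the curvature and shear of the slices.

The term $\beta\kappa^2q$ is the possible source of a short-distance instability. It is removed by the variables
\begin{equation}
D=\delta-\beta q,\qquad Y=y+\beta\varpi+[\,2p+\beta(1-\epsilon)\,]q,\qquad
z=\varpi/\kappa .
\end{equation}
Using $\beta p=\epsilon$, Eq.~(\ref{lin}) becomes
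\begin{align}
D'&=-Y+b_1q, & Y'&=-FY-SD+b_2q,\label{DY}\\
q'&=\kappa z-\epsilon q, &
z'&=-\kappa q-(2-\epsilon)z+\ell(D,Y,q)/\kappa .\label{qz}
\end{align}
The constants $b_1,b_2$ and the coefficients of the linear form $\ell$ depend only on $n$ and $f$. The matrix acting on $(D,Y)$ has the eigenvalues $s$ and $-s-F$, where
\begin{equation}
s=\frac{\sqrt{F^2+4S}-F}{2},\quad F=\frac{n+10}{2(n+1)},\quad
S=\frac{3n(n+1)-9f^2}{(n+1)^2}\left(\frac12+\frac1{f^2}\right).
\label{s}
\end{equation}

Consider first $\kappa\ge1$. Let $X_\pm$ be the components of $(D,Y)$ along the two eigenvectors, and put $X=|X_+|+|X_-|$ and $E=\sqrt{q^2+z^2}$. The terms proportional to $\kappa$ cancel in $E'$. Since $2-\epsilon>\epsilon$,
\begin{equation}
X'\le sX+C_1E,\qquad E'\le-\epsilon E+C_2(X+E)/\kappa ,
\label{XE}
\end{equation}
with positive constants independent of $k$. The sum $W=X+C_1E/(s+\epsilon)$ then obeys $W'\le(s+C_3/\kappa)W$. As $\int dN/\kappa\le1/\nu$, it grows by at most $e^{C_3/\nu}e^{s\Delta N}$.

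This exponent is attained. Start at $N=0$ with $\kappa=\kappa_1\gg1$, $X_+=1$ and $X_-=E=0$. The second inequality in Eq.~(\ref{XE}) and the bound on $W$ give $\int_0^\infty e^{-sN}E\,dN=O(1/\kappa_1)$. Hence $e^{-sN}X_+=1+O(1/\kappa_1)$ at all later times.

For $\kappa\le1$, the matrix of Eq.~(\ref{lin}) is a constant plus $O(\kappa^2)$. The constant part describes neighbouring Friedmann universes. Its eigenvalues are $\mu_\pm$, the value $h-\epsilon<0$ belonging to a shift of time, and $1-\epsilon$ belonging to spatial curvature. The last can be checked directly: at $\kappa=0$ the quantity ${\cal C}=2y-R\delta-p\varpi+(3+h)pq$ obeys ${\cal C}'=(1-\epsilon){\cal C}$. The leading eigenvalue is simple and $\int\kappa^2dN\le1/2\nu$. Gronwall's inequality therefore bounds the growth by a constant times $e^{(1-\epsilon)\Delta N}$. Joining the two regimes proves our second result.

\medskip\noindent
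{\it (2) Let $n>2$ and $f^2<n(n+1)/3$. On the solution (\ref{new}), the norm $|D|+|Y|+|q|+|\varpi|/(1+\kappa)$ of any linear scalar perturbation grows by at most}
\begin{equation}
C(n,f)\,\exp\left[(1-\epsilon_0)\Delta N_{\rm out}+s\,\Delta N_{\rm in}\right].
\end{equation}
{\it Here $\Delta N_{\rm out}$ and $\Delta N_{\rm in}$ are the e-folds spent outside and inside the horizon, and $C$ is independent of $k$ and of the interval. The exponent $s$ is the smallest allowed by Eq.~(\ref{bound3}) for the same dilution law and $\Omega_\chi$.}
\medskip

The factor outside the horizon is the familiar $\delta\propto\kappa^2\zeta$ at constant $\zeta$. Vector modes decay, and tensor modes are those of an ordinary power-law expansion. As $f^2$ increases from $0$ to $n(n+1)/3$, the exponent $s$ decreases from infinity to zero. A stable range $s\le1$ therefore exists for every $n>2$.

For $n=4$ the stable range is $4/3\le f^2<20/3$. Its lower end has $\Omega_\chi=16/25$. By Eq.~(\ref{bound3}), a larger constant fraction with $\rho_\chi\propto a^{-12/5}$ forces $s>1$ in any model of our class. The normalization of a no-scale modulus, $f^2=3/2$, lies in the stable range and gives
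\begin{equation}
\rho_\chi\propto a^{-12/5},\qquad \Omega_\chi=0.62,\qquad
s=0.93,\qquad {\rm Re}\,\mu_\pm=-0.9 .
\end{equation}

We can now calculate the curvature perturbation with the $\delta N$ formalism \cite{LMS}. The first passage of the inflaton defines a slice of uniform density and uniform $v$, with curvature perturbation $\zeta_I$. Every region then converges to the fixed point, where
\begin{equation}
M^{n+4}\sigma^{-n}=U_0H^2,\qquad g\sigma n_\chi=R_0H^2,\qquad
\dot\sigma=\epsilon_0H\sigma .
\end{equation}
The whole local state, including $n_\chi$, is then the same function of $H$ in all regions. Suppose that the decay of $\chi$ becomes important only after ${\cal N}$ e-folds in this phase. All regions subsequently follow the same history, so $\zeta$ is conserved through the decay. This holds for a gradual decay with any rate $\Gamma_\chi(\sigma)$.

Before the decay $a^3n_\chi$ is constant in each region. The expansion from the first passage to a slice of uniform $H$ is therefore $\frac13\ln n_\chi+{\rm const}$, with $n_\chi$ given by Eq.~(\ref{prod}). This is our third result.

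\medskip\noindent
{\it (3) In the limit of a long trapped phase, to all orders in $\delta\sigma$ and independently of $n$, $f$, $M$, $w$ and the decay law,}
\begin{equation}
\zeta=\zeta_I+\frac13\,\delta\ln n_\chi
=\zeta_I-\frac{\pi g}{3v}\left(2\sigma_*\delta\sigma+\delta\sigma^2\right).
\label{zeta}
\end{equation}

The corrections decrease exponentially with ${\cal N}$, at the slowest rate among $3w+\epsilon_0$ and $-{\rm Re}\,\mu_\pm$. Eq.~(\ref{zeta}) also fixes the coefficient in $\zeta=\alpha\,\delta\rho_\chi/\rho_\chi$ that was left open in Ref.~\cite{NO}. Since $\rho_\chi\propto n_\chi^{n/(n+1)}$, it is $\alpha=(n+1)/3n$. For Gaussian $\delta\sigma$ with spectrum $(H_*/2\pi)^2$ and negligible $\zeta_I$, we obtain
\begin{equation}
{\cal P}_\zeta=\frac{xgH_*^2}{9\pi v},\qquad
n_s=1+\frac{2\dot H_*}{H_*^2},\qquad f_{NL}=-\frac{5}{4x},\qquad g_{NL}=0 .
\label{obs}
\end{equation}

Let us give an example. The stages before the trapped phase are treated here only by order-of-magnitude estimates. Take $n=4$, $f^2=3/2$, $g=10^{-4}$, $x=8$ and $M=10^{-7}$. Let the inflaton be quartic, so that $w=1/3$, and use $v=3\times10^{-3}H_*$ as a representative speed. The observed amplitude requires $H_*\simeq2\times10^{-7}$ and $\sigma_*\simeq4\times10^{-3}$. The curvaton is very light during inflation, and the inflaton supplies only about $10^{-5}$ of the power. For 55 e-folds of inflation, Eq.~(\ref{obs}) gives $n_s\simeq0.964$ and $f_{NL}\simeq-0.16$, in agreement with observation.

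Eq.~(\ref{prod}) gives $n_\chi/\rho_b^{3/4}\simeq2\times10^{-12}$. The curvaton is frozen at first and then follows the tracker $\sigma\propto a^{2/3}$ \cite{tracker}. It reaches $\sigma\sim f$ at $\rho_b^{1/4}\sim10^{-14}$, when $\Omega_\chi\sim0.02$. It continues as $\sigma\propto a$ \cite{CLW}, and the trapped phase begins at $\rho^{1/4}\sim5$~TeV. In these three stages $S$ increases as $a$, $a^{1/3}$ and $a^2$, and is of order one only at the end. Since $F\ge0$ there, $u=\delta'/\delta$ obeys $u'\le S-u^2$, which implies $u\le(N-N_i)^{-1}+\sqrt S$. The amplification beyond the usual logarithm is thus at most $\exp\int\sqrt S\,dN\sim10$.

Four e-folds of trapping amplify $\delta$ by a further factor of about 40, so that seeds of order $10^{-4}$ remain linear. The corrections to Eq.~(\ref{obs}) are then proportional to $e^{-3.6}\simeq0.03$. We have not calculated their coefficients, and they may be comparable to the small value of $f_{NL}$. At this time $m_\chi\sim10^{-2}$ and $\rho^{1/4}\sim400$~GeV. A Yukawa coupling of order $10^{-14}$, protected by the symmetry $\chi\to-\chi$, makes $\chi$ decay there.

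After the decay the curvaton tracks the radiation with the fraction $4f^2/n^2$ \cite{CLW}. In our example this is $3/8$, which is too large at nucleosynthesis. The potential must therefore steepen at some $\sigma$ reached between the decay and nucleosynthesis. A tail $V\propto e^{-\lambda\varphi}$ with $\lambda\ge40$ lowers the fraction to $4/\lambda^2\le0.0025$. All regions share the same history by then, so the tail does not change $\zeta$.

\section{Conclusions and Discussions}

We have determined the least growth of inhomogeneity with which cold particles of scalar-dependent mass can dilute more slowly than matter. The force-balance NO curvaton lies at the pole of this bound, because its kinetic energy is negligible. A modulus kinetic term keeps a finite fraction of the energy in the motion of the curvaton. The dilution law $a^{-3n/(n+1)}$ is then reached from any homogeneous initial state, and the bound is saturated. For $n>2$ the trapped phase can be at least as stable as an ordinary matter era on every scale. It retains only the number density of the preheat field as a memory of inflation, which fixes the curvature perturbation to all orders.

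Our stability analysis is linear, and the estimate uniform in $k$ applies to the trapped solution itself. We have not followed the fragments of the original model. The stable scenario needs a canonical field excursion of at least the Planck scale, a long-lived preheat field and, for moderate $n$, a steeper tail of the potential. As in Ref.~\cite{NO}, the potentials are taken to include radiative corrections. The cancellation of the loop term of order $m_\chi^4$ is thus assumed, and it is more severe here because $\chi$ is heavier.

Finally, Eqs.~(\ref{bound1}) and (\ref{bound2}) make no reference to preheating. They also apply to cold dark matter whose mass varies with a quintessence field.

\end{document}
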